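\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{\textbf{Abelian varieties with Seshadri constant two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A polarized complex abelian variety without principally polarized factors has
Seshadri constant at least two. We determine when equality holds. Among simple
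abelian varieties of dimension at least four with a non-principal polarization,
it holds precisely for Prym varieties of bielliptic curves and for their
hyperelliptic degenerations. This is a numerical solution to the Schottky
problem for these Prym varieties. The proof recovers the bielliptic curve from a
bilinear relation among theta functions.
\end{abstract}

\section{Introduction}\label{sec1}

Let $A$ be a complex abelian variety of dimension $g$, polarized by an ample line
bundle $L$. Its {\em Seshadri constant} is the real number
\[
\varepsilon(A,L)\,\,=\,\,\inf_C\,\frac{L\cdot C}{{\rm mult}_0\,C},
\]
where $C$ ranges over the irreducible curves through the origin. It measures the
local positivity of $L$, and it lies between $1$ and $(L^g)^{1/g}$; see
\cite[Chapter 5]{PAG}.

Small Seshadri constants indicate special geometry. Nakamaye \cite{Nak} proved
that $\varepsilon(A,L)=1$ only if a principally polarized elliptic curve splits
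off. Lazarsfeld \cite{Laz} showed that Jacobians have small Seshadri constants,
and he asked to what extent this characterizes them. Principally polarized
threefolds were treated by Bauer and Szemberg \cite{BS}. Debarre \cite{Deb04}
conjectured that, for indecomposable principal polarizations with $g\geq4$, the
inequality $\varepsilon<2$ characterizes hyperelliptic Jacobians. He reduced this
to the $\Gamma_{00}$ conjecture of van Geemen and van der Geer \cite{vGvdG}. Both
conjectures were recently proved by Grushevsky and Shatsila \cite{GS}. Arbitrary
polarizations were studied by Lozovanu \cite{Loz} and Alvarado \cite{Alv}. The
latter showed, assuming what is now known from \cite{GS}, that $\varepsilon<2$
always comes from a Jacobian factor.

We say that $(A,L)$ has a {\em principal factor} if $L$ restricts to a principal
polarization on a nonzero abelian subvariety. Such a subvariety is a direct factor
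of $(A,L)$. Thus an indecomposable non-principal polarization has no principal
factor. In the absence of principal factors, the smallest possible Seshadri
constant is two, and the results above do not say which varieties attain it. This
is the counterpart of Debarre's problem for non-principal polarizations. Our main
result solves it in all dimensions and for all polarization types.

\begin{theorem}\label{thm:main}
Suppose that $(A,L)$ has no principal factor. Then $\varepsilon(A,L)\geq2$.
Equality holds if and only if $A$ contains an abelian subvariety which, with the
restricted polarization, is one of the following:
\begin{enumerate}
\item[(a)] a polarized abelian variety of type $(2)$, $(1,2)$ or $(1,1,2)$;
\item[(b)] the Prym variety of a double cover $X\to Y$, where $Y$ is an elliptic
curve and $X$ is a smooth curve of genus at least five, polarized by restricting
the theta divisor of $J(X)$;
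\item[(c)] the \'etale double cover of a hyperelliptic Jacobian of dimension at
least four that is defined by the difference of two Weierstrass points, polarized
by pulling back the theta divisor.
\end{enumerate}
\end{theorem}

All these polarizations have type $(1,\ldots,1,2)$. One may think of (c) as the
limit of (b) in which $Y$ acquires a node. For simple abelian varieties, the
theorem reads as follows.

\begin{corollary}\label{cor:simple}
Let $A$ be simple. If $h^0(L)\geq3$ then $\varepsilon(A,L)>2$. If $h^0(L)=2$ and
$g\geq4$ then $\varepsilon(A,L)=2$ when $(A,L)$ is as in (b) or (c), and
$\varepsilon(A,L)>2$ otherwise.
\end{corollary}

The first dimension in which (b) is a genuine constraint serves as our running example.

\begin{example}[$g=4$]\label{ex:running}
Let $Y$ be the elliptic curve $y^2=t^3-t$. Choose a polynomial $h(t,y)$ with a pole
of order eight at infinity and with eight simple zeros on $Y$. The equation $u^2=h$
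defines a curve $X$ of genus five, with the involution $\sigma:u\mapsto-u$. Its
holomorphic differentials are spanned by
\begin{equation}\label{eq:running}
\frac{dt}{y}\qquad{\rm and}\qquad
\frac{1}{u}\,\frac{dt}{y}\,,\quad \frac{t}{u}\,\frac{dt}{y}\,,\quad
\frac{y}{u}\,\frac{dt}{y}\,,\quad \frac{t^2}{u}\,\frac{dt}{y}.
\end{equation}
The last four belong to the Prym variety $A$, which has type $(1,1,1,2)$. The
points $p-\sigma(p)$ form a curve of degree $16$ in $A$ with an eightfold point at
the origin. Hence $\varepsilon(A,L)\leq2$, whereas $(L^4)^{1/4}=48^{1/4}\approx2.63$.
Varying $Y$ and $h$, we obtain eight parameters in a moduli space of dimension ten.
By Corollary \ref{cor:simple}, these fourfolds and those in (c) include all simple
fourfolds with a non-principal polarization and $\varepsilon=2$.
\end{example}

Section \ref{sec2} reduces Theorem \ref{thm:main} to a statement about a single
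curve $C$ with $L\cdot C=2\,{\rm mult}_0\,C$. It also contains a short
unconditional proof of the bound $\varepsilon\geq2$. In Section \ref{sec3} we
restrict second order theta functions to $C$. This yields a bilinear identity whose
coefficients form a curve of quadrics.

Section \ref{sec4} is the core of the paper. We show that these quadrics are, up to
a common summand, squares of linear forms. The tools are Abel's theorem and
monodromy, in the tradition of translation manifolds \cite{Little} and of special
subvarieties of Prym varieties \cite{Bea}. The new ingredient is that a sum of
abelian differentials defines an integrable one-form. This condition is quadratic,
and monodromy separates it into its individual terms.

The outcome is a binary quartic $P$. In Section \ref{sec5} we glue $A$ to the
elliptic curve defined by $P$, and we recognize the result as a Jacobian by a
theorem of Grushevsky \cite{Gru}. We make no use of \cite{Alv} or \cite{GS} in the
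proofs. Our method needs a pencil of divisors in $|L|$, and it does not classify
principal polarizations with $\varepsilon=2$; see Remark \ref{rmk:principal}.

\section{Second Order Theta Functions}\label{sec2}

We write $A=V/\Lambda$, and we represent sections of $L$ by canonical theta
functions on $V$, as in \cite[Chapter 3]{BL}. Vectors in $V$ are viewed as linear
forms on $V^*$, and elements of $\Sym^2V$ as quadratic forms on $V^*$. Set
$M=L\otimes(-1)^*L$. Let $\Gamma_0$ be the space of even sections of $M$ that vanish
at the origin. Each $F\in\Gamma_0$ has a Taylor series $F_2+F_4+\cdots$. Following
\cite{vGvdG}, we write $\Gamma_{00}\subset\Gamma_0$ for the subspace defined by $F_2=0$.

If $s\in H^0(L)$ vanishes at $z$, then the following function of $x$ lies in $\Gamma_0$:
\begin{equation}\label{eq:Fsz}
F_{s,z}(x)\,=\,s(z+x)\,s(z-x).
\end{equation}
Its quadratic term is $-\gamma^2$, where $\gamma=ds(z)\in V^*$.

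Let $C\subset A$ be an irreducible curve through the origin, with normalization
$\nu:\Ct\to A$. The scheme-theoretic fiber $E=\nu^{-1}(0)$ is a divisor of degree
$m={\rm mult}_0\,C$. We use the letter $x$ for a point of $\Ct$, for its image in $A$,
and for a lift to $V$. Near $E$ we take the lift that is close to $0$, and $O(x^k)$
stands for a term that vanishes on $kE$. If $C$ generates $A$, then
$\nu^*:\Pic^0(A)\to\Pic^0(\Ct)$ has finite kernel. Writing $t_z$ for translation by
$z$, we conclude that
\begin{equation}\label{eq:finite}
\text{the map $\,z\mapsto\nu^*t_z^*L\,$ from $A$ to $\Pic(\Ct)$ has finite fibers.}
\end{equation}

\begin{lemma}\label{lem:count}
Suppose that $C$ generates $A$, and let $W\subseteq H^0(L)$ have dimension at least two.
\begin{enumerate}
\item For general $z$ and general $s\in W$ with $s(z)=0$, the section $F_{s,z}$ is
nonzero on $\Ct$. Its divisor on $\Ct$ determines the point $z\in A$ and the divisor of
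$s(z+x)$ up to finitely many choices.
\item Some element of $\Gamma_{00}$ is nonzero on $C$. In particular, $L\cdot C\geq2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s(z+x)$ vanished on $C$ for all such pairs $(z,s)$, then the ratios of sections in
$W$ would be invariant under translation by $C$. They would hence be constant. The
same applies to $s(z-x)$, so $F_{s,z}$ is nonzero on $\Ct$. Its divisor has finitely
many effective subdivisors. One of them is the divisor of $s(z+x)$, whose class is
$\nu^*t_z^*L$. The first point now follows from \eqref{eq:finite}.

The divisors of the $F_{s,z}$ on $\Ct$ thus form a family of dimension at least $g$. If
$\Gamma_{00}$ vanished on $C$, then they would depend only on the point
$[\gamma]\in\PP^{g-1}$. This is impossible. Hence $\nu^*M(-4E)$ has a nonzero section,
and its degree $2\,L\cdot C-4m$ is nonnegative.
\end{proof}

\begin{proposition}\label{prop:curve}
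If $(A,L)$ has no principal factor then $\varepsilon(A,L)\geq2$. In case of equality,
there is an irreducible curve $C$ with $L\cdot C=2\,{\rm mult}_0\,C$.
\end{proposition}

\begin{proof}
For the inequality, apply Lemma \ref{lem:count} to the abelian subvariety generated by
a given curve. Suppose now that $\varepsilon(A,L)=2$. Blow up the origin, with
exceptional divisor $\mathcal{E}$. The class $\mathcal N=L-2\mathcal{E}$ is nef but not
ample. By the Nakai-Moishezon criterion, there is an irreducible subvariety $Z$ of
dimension $d\geq1$ with $\mathcal N^d\cdot Z=0$. We choose $d$ minimal. The variety $Z$
meets $\mathcal{E}$ and it is not contained in $\mathcal{E}$. It suffices to show $d=1$.

We may replace $A$ by the abelian subvariety generated by the image of $Z$. That image
contains a curve through $0$ which generates $A$, because there are only countably many
abelian subvarieties. By Lemma \ref{lem:count}, some element of $\Gamma_{00}$ is nonzero
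on $Z$. It cuts out an effective divisor $Z'$ on $Z$ of numerical class $2\mathcal N$.
If $d\geq2$, then $\mathcal N^{d-1}\cdot Z'=0$, so $Z'=0$ by minimality. But then
$\mathcal N$ has degree zero on all curves in $Z$, contrary to minimality.
\end{proof}

We next exhibit curves that attain the bound. They are obtained from differences of
points on a curve, as in \cite{Deb04,Laz}.

\begin{proposition}\label{prop:examples}
The polarized abelian varieties in (a), (b) and (c) satisfy $\varepsilon\leq2$.
\end{proposition}

\begin{proof}
In case (b), let $X$ have genus $g+1$, so the covering involution $\sigma$ has $2g$
fixed points. Consider the map
\begin{equation}\label{eq:curveb}
X\to A,\quad p\,\mapsto\,p-\sigma(p).
\end{equation}
The difference map $X\times X\to J(X)$ pulls the theta divisor back to the class
$g(F'+F'')+\Delta$, where $F',F''$ are the two fibers and $\Delta$ is the diagonal.
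Hence $L$ has degree $4g$ on $X$. All $2g$ fixed points map to the origin.

In case (c), let $X$ be hyperelliptic of genus $g$, with Weierstrass points
$w_1,\ldots,w_{2g+2}$, and let $\rho:A\to J(X)$ be the double cover defined by
$\eta=w_1-w_2$. Multiplication by $2$ on $J(X)$ factors as $\rho\circ j$. The kernel
of $j:J(X)\to A$ consists of the $2$-torsion points that are orthogonal to $\eta$ under
the Weil pairing. The map
\begin{equation}\label{eq:curvec}
X\to A,\quad p\,\mapsto\,j(p-w_3)
\end{equation}
pulls $L$ back to a bundle of degree $4g$, and it sends $w_3,\ldots,w_{2g+2}$ to the origin.

For the types $(2)$ and $(1,2)$ we have $(L^g)^{1/g}=2$. The Prym map for double covers
of elliptic curves with six branch points is generically injective \cite{MN}. Its source
has dimension six, so it dominates the irreducible moduli space of threefolds of type
$(1,1,2)$. The computation for \eqref{eq:curveb} gives $\varepsilon\leq2$ on its image.
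This condition is closed, since it says that $L-2\mathcal{E}$ is not ample.
\end{proof}

It remains to prove the following converse, which occupies the rest of this article.

\begin{theorem}\label{thm:curve}
Let $h^0(L)\geq2$, and let $C$ be an irreducible curve through $0$ that generates $A$ and
satisfies $L\cdot C=2\,{\rm mult}_0\,C$. Then $h^0(L)=2$. If $g\geq4$, then $(A,L)$ is as
in (b) or (c), and $C$ is the image of \eqref{eq:curveb} or \eqref{eq:curvec} respectively.
\end{theorem}

\section{A Curve of Quadrics}\label{sec3}

From now on, $(A,L)$ and $C$ satisfy the hypotheses of Theorem \ref{thm:curve}. That
theorem is obvious for $g=1$, so we assume $g\geq2$. We fix two independent sections
$s_0,s_1\in H^0(L)$, and we set
\begin{equation}\label{eq:sz}
s_z(x)\,=\,s_1(z)s_0(z+x)-s_0(z)s_1(z+x),\qquad f=s_0/s_1 .
\end{equation}
The function $s_z$ vanishes at $x=0$. Its differential there is $\gamma(z)=s_1^2\,df$.

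The bundle $\nu^*M(-4E)$ has degree zero. By Lemma \ref{lem:count}, the restriction of
$\Gamma_{00}$ to $\Ct$ is therefore spanned by one section $e$, whose divisor is exactly $4E$.

\begin{proposition}\label{prop:identity}
The map $\Gamma_0\to\Sym^2V^*,\,F\mapsto F_2$ is surjective. There exist a linear form
$\psi$ on $\Gamma_0$ and a rational map $x\mapsto q_x$ from $\Ct$ to $\Sym^2V$, regular
outside $E$, such that
\begin{equation}\label{eq:restrict}
F(x)\,=\,e(x)\bigl(\psi(F)+\langle q_x,F_2\rangle\bigr)\quad\text{for all $F\in\Gamma_0$ and $x\in\Ct$.}
\end{equation}
Near $E$ we have $e(x)\,q_x=x^2+O(x^4)$. In particular, for some $\varphi\in H^0(L^4)$,
\begin{equation}\label{eq:bilinear}
s_z(x)\,s_z(-x)\,\,=\,\,e(x)\bigl(\varphi(z)-q_x(\gamma(z))\bigr).
\end{equation}
The rational map $z\mapsto(\gamma(z):\varphi(z))$ from $A$ to the weighted projective space
$\PP(1,\ldots,1,2)$ of dimension $g$ is dominant.
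\end{proposition}

\begin{proof}
Choose a complement of $\Gamma_{00}$ in $\Gamma_0$. This gives \eqref{eq:restrict}, with
$q_x$ defined at first only on the space of quadratic terms $F_2$ that occur. Identity
\eqref{eq:bilinear} is a special case. For fixed $x$, its left hand side and
$q_x(\gamma(z))$ are sections of $L^4$, and hence so is $\varphi$. By Lemma
\ref{lem:count}, the map $(\gamma:\varphi)$ is generically finite, and so it is dominant.
The squares $\gamma(z)^2$ thus span $\Sym^2V^*$. The expansion near $E$ follows from
$F(x)=F_2(x)+O(x^4)$.
\end{proof}

We are free to subtract a constant $q_0\in\Sym^2V$ from $q$, provided we subtract
$q_0(\gamma)$ from $\varphi$. For $\gamma\in V^*$, we write $q(\gamma)$ for the rational
function $x\mapsto q_x(\gamma)$ on $\Ct$. For general $\gamma$ it has degree $2m$. The
next lemma shows that our quadrics involve all $g$ variables.

\begin{lemma}\label{lem:span}
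If $\gamma\in V^*$ is nonzero then $x(\gamma)$ does not vanish on all of $2E$.
Equivalently, the function $q(\gamma)$ is nonconstant.
\end{lemma}

\begin{proof}
The equivalence follows from $e\,q(\gamma)=x(\gamma)^2+O(x^4)$. Let $V'\subseteq V$ be the
annihilator of all $\gamma$ such that $x(\gamma)$ vanishes on $2E$. It is nonzero. Let
$\mathcal I\subset\OO_A$ be the ideal generated by the coordinates of $\gamma(z)|_{V'}$.
These are sections of $L^2$. By \eqref{eq:finite}, the set $\Sigma$ of points $z$ with
$\nu^*t_z^*L\simeq\OO(2E)$ is finite.

We claim that, for each $x\in\Ct$, the function $z\mapsto s_z(x)$ lies in $\mathcal I$
near any point $z'\notin\Sigma$. Let $S$ be an Artinian subscheme of $A$ that is supported
at $z'$ and on which $\mathcal I$ vanishes. Then $s_z(x)$ is a section of a line bundle on
$S\times\Ct$ that vanishes on $S\times2E$. After twisting by $-2E$, that line bundle is a
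successive extension of copies of $\nu^*t_{z'}^*L(-2E)$. The latter is nontrivial of
degree zero, so our section is zero. The claim follows from Krull's intersection theorem.

Suppose $V'\neq V$. The fibers of the rational map $z\mapsto[\gamma(z)|_{V'}]$ have
dimension at least two. Hence a general point of $A$ lies on a complete irreducible curve
that avoids $\Sigma$ and is contained in the closure of a fiber. Let $T$ be its
normalization. On $T$, the generators of $\mathcal I$ are constant multiples of one nonzero
section of $L^2$. Dividing $s_z(x)$ by that section, we obtain a regular section of the
degree zero bundle $t_x^*L\otimes L^{-1}$ on $T$. It is nonzero for all but finitely many
$x\in\Ct$, so the bundle is trivial on $T$ for these $x$. Since $C$ generates $A$, the map
$\Pic^0(A)\to\Pic^0(T)$ is zero. This is absurd because $T\to A$ is nonconstant.
\end{proof}

We can now establish the first assertion in Theorem \ref{thm:curve}.

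\begin{proposition}\label{prop:pencil}
We have $h^0(L)=2$. If $g\geq3$ then every divisor in $|L|$ is reduced and irreducible.
\end{proposition}

\begin{proof}
Let $D$ be a prime divisor on $A$, and let $z\in D$ be general. The curve $z+C$ is not
contained in $D$, since $C$ generates $A$. Therefore $D\cdot C\geq m$. If equality holds
then $\nu^*t_z^*\OO(D)\simeq\OO(E)$. As $\nu^*$ has finite kernel, $t_z^*\OO(D)$ is then
independent of $z\in D$. This means that $D$ is a translate of an abelian subvariety of
codimension one. Since $L\cdot C=2m$, a member of $|L|$ that is not integral is the sum
of exactly two such translates. It is ample only if $g=2$ and the two translates are not
algebraically equivalent. This proves the second assertion.

By \eqref{eq:restrict}, the divisor of any section \eqref{eq:Fsz} on $\Ct$ is determined by
a point in $\PP(1,\ldots,1,2)$. These divisors hence depend on at most $g$ parameters.
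Apply Lemma \ref{lem:count} with $W=H^0(L)$. For general $z$, the sections that vanish at $z$
must restrict to a one-dimensional space on $z+C$. If $s$ vanishes on $z+C$ then
$ds(z)=0$, by Lemma \ref{lem:span}. So the differential of the rational map given by $|L|$
has rank one, and its image is a curve. If $h^0(L)\geq3$, then this curve has degree at
least two. A general member of $|L|$ then has two algebraically equivalent components,
which was ruled out above.
\end{proof}

Let $B$ be the smooth complete model of the curve $q(\Ct)\subset\Sym^2V$. We write
$\pi:\Ct\to B$ for the induced map, and we regard $q$ also as a function on $B$.

\begin{lemma}\label{lem:degree}
Either $\pi$ is an isomorphism, or $C=-C$ and $\pi$ is the quotient by $x\mapsto-x$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the rational map on $A$ given by $\Gamma_0$. By \eqref{eq:restrict}, it is
constant on the fibers of $\pi$. After blowing up the origin, $\Phi$ is regular along the
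exceptional divisor, where it is the quadratic Veronese embedding. Consider two points $x,y$ in
a fiber of $\pi$ that approaches a pole of $q$. Both tend to the origin of $A$, and they
have the same limiting direction $U\in V$.

Use coordinates $x=t(U+u)$ on the blow-up, with $u$ in a complement of $\CC U$. We have
\[
F(x)/t^2\,=\,F_2(U+u)+t^2F_4(U+u)+\cdots\qquad\text{for $F\in\Gamma_0$}.
\]
Since the divisor of $e$ is $4E$, some $F\in\Gamma_{00}$ has $F_4(U)\neq0$. Hence $\Phi$ is a
local embedding in the variables $(t^2,u)$. This implies $y=\pm x$ in $A$. The lemma follows
because $\nu$ is birational onto $C$.
\end{proof}

We refer to the second alternative as the {\em symmetric case}.

\section{Abel's Theorem and Monodromy}\label{sec4}

In this section we assume $g\geq4$. We shall determine both terms on the right of
\eqref{eq:bilinear}.

\begin{theorem}\label{thm:quartic}
After subtracting a constant from $q$, we have $q_x=\ell_x^2$, where the vector
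$\ell_x\in V$ is defined up to sign. Moreover, there is a nonzero binary quartic $P$ such that
\begin{equation}\label{eq:quartic}
s_z(x)\,s_z(-x)\,\,=\,\,e(x)\Bigl(P\bigl(s_0(z),s_1(z)\bigr)-\ell_x\bigl(\gamma(z)\bigr)^2\Bigr).
\end{equation}
\end{theorem}

\begin{example}
Consider the Prym variety in Example \ref{ex:running}, with $x=p-\sigma(p)$. Here $\Ct=X$ and
$B=Y$. In the coordinates \eqref{eq:running}, Fay's identity \cite[Proposition 1]{Gru} gives
$\ell_x=(1,t,y,t^2)/u$, up to a constant factor. The map $p\mapsto(1:\ell_x)$ is thus the
canonical embedding of $X$ in $\PP^4$.
\end{example}

We begin by setting up the monodromy. For a general point $(\gamma,\varphi)\in V^*\times\CC$, the set
\[
\mathcal F\,=\,\bigl\{\,x\in\Ct\,:\,q_x(\gamma)=\varphi\,\bigr\}
\]
consists of $2m$ distinct points. Each of them is locally a holomorphic function of
$(\gamma,\varphi)$. Let $G$ be the monodromy group acting on $\mathcal F$. It permutes the
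fibers of $\pi$ in $\mathcal F$, which we call {\em blocks}. Let $N$ be the number of blocks.
By Lemma \ref{lem:count}, the divisor $\pi(\mathcal F)$ depends on $g$ parameters, so $N\geq g$.
A {\em short $k$-cycle} is an element of order $k$ in $G$ which permutes $k$ blocks
cyclically and fixes all points in the other blocks.

By Proposition \ref{prop:identity}, we can solve locally for $z$ as a function of
$(\gamma:\varphi)$. The divisor of $s_z(x)$ on $\Ct$ equals $E+R$, where $R\subset\mathcal F$
has $m$ elements. In the symmetric case, \eqref{eq:bilinear} shows that $\mathcal F$ is the
disjoint union of $R$ and $-R$. So $R$ is then a {\em transversal}, that is, it contains one point
from each block.

The sum of the points of $R$ in $A$ equals $\beta(z)$ plus a constant, where $\beta$ is the
composition $A\to\Pic^0(A)\to\Pic^0(\Ct)\to A$. This is an isogeny. Indeed, up to sign, the
last two maps compose to the polarization induced on $\Pic^0(A)$ by the Jacobian of $\Ct$.
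Consider the $V$-valued holomorphic differential $v=\beta^{-1}d\nu$ on $\Ct$. In a local
coordinate $t_x$ at $x$, we write it as $v_x\,dt_x$. The vectors $v_x$ span $V$, and
$dz=\sum_{x\in R}v_x\,dt_x$. We define local one-forms on $V^*\times\CC$ by
\[
\omega_x=a_x\,dt_x\quad\text{with}\quad a_x=v_x(\gamma),\qquad{\rm and}\qquad
\omega_S=\sum_{x\in S}\omega_x\quad\text{for $S\subseteq\mathcal F$.}
\]
Abel's theorem gives $\omega_{\mathcal F}=0$. In the symmetric case we have
$\omega_{-x}=-\omega_x$. The form $\omega_R$ is the pairing of $\gamma$ with $dz$.
From $\gamma(z)=s_1^2\,df$ we obtain
\begin{equation}\label{eq:df}
\frac{\omega_R}{\sqrt\varphi}\,\,=\,\,\frac{s_1(z)^2}{\sqrt{\varphi(z)}}\,df .
\end{equation}
In particular, $\omega_R$ is integrable, that is, $\omega_R\wedge d\omega_R=0$. To exploit this,
we introduce the symmetric pairing $\Omega(\alpha,\alpha')=\alpha\wedge d\alpha'+\alpha'\wedge d\alpha$
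on one-forms. Its values on the $\omega_x$ are
\begin{equation}\label{eq:Omega}
\Omega_{xy}\,:=\,\Omega(\omega_x,\omega_y)\,=\,(a_y\,da_x-a_x\,da_y)\wedge dt_x\wedge dt_y .
\end{equation}
Note that $\Omega_{xx}=0$. Integrability persists under analytic continuation, so
\begin{equation}\label{eq:integrable}
\sum_{x,y\in S}\Omega_{xy}\,=\,0\qquad\text{for every $S$ in the $G$-orbit of $R$.}
\end{equation}
The next two lemmas allow us to pass from these sums to their individual terms.

\begin{lemma}\label{lem:linear}
Let $(\Omega_{ij})$ be a symmetric $n\times n$ array of vectors, with zero diagonal and zero
row sums. Fix $2\leq k\leq n-2$. If $\sum_{i,j\in S}\Omega_{ij}=0$ for all $k$-sets $S$, then all
$\Omega_{ij}$ are zero.
\end{lemma}

\begin{proof}
Take a $(k-2)$-set disjoint from $\{1,2,3,4\}$, and add one element of $\{1,2\}$ and one of
$\{3,4\}$. The alternating sum of the four resulting relations gives
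$\Omega_{13}-\Omega_{23}=\Omega_{14}-\Omega_{24}$. So $\Omega_{1j}-\Omega_{2j}$ is the same for all
$j\geq3$. It is zero because the first two rows have the same sum. By symmetry, all off-diagonal
entries are equal, and hence zero.
\end{proof}

\begin{lemma}\label{lem:separate}
Suppose that $G$ is transitive on ordered pairs of points in distinct blocks, and that it contains
a short $2$-cycle or a short $3$-cycle. Then $\Omega_{xy}=0$ for all $x,y\in\mathcal F$.
\end{lemma}

\begin{proof}
A short $2$-cycle has a conjugate with which it shares exactly one block, and their product is a
short $3$-cycle. So we may assume that $G$ contains a short $3$-cycle $\tau$. By Jordan's theorem
\cite[Theorem 13.3]{Wie}, $G$ induces at least the alternating group on the blocks. If $\pi$ is an
isomorphism, then \eqref{eq:integrable} holds for all $m$-sets, and Lemma \ref{lem:linear} applies.

In the symmetric case, write $R=\{x_1,\ldots,x_N\}$ and identify transversals with sign vectors
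$\epsilon\in\{\pm1\}^N$. We claim that the orbit of $R$ contains all $\epsilon$ with
$\prod\epsilon_i=1$. Let $G_0\subseteq\{\pm1\}^N$ be the subgroup of $G$ that fixes each block. Suppose
that $G_0$ has an element other than $\pm1$. Multiplying it with its image under a suitable $3$-cycle,
we get an element with exactly two sign changes. By double transitivity, $G_0$ then contains all even
sign changes, and the claim holds.

Write $\tau=(x,y,u)(-x,-y,-u)$. It has a conjugate $\tau'=(x,-y,u')(-x,y,-u')$. If $u'=\pm u$, then
$\tau'\tau^{-1}$ is a nontrivial element of $G_0$ with at most three sign changes. Otherwise,
$(\tau\tau')^2$ changes exactly four signs. This proves the claim unless $N=4$, $G_0=\{\pm1\}$ and
$u'\neq\pm u$. In that case, $\langle\tau,\tau'\rangle$ maps onto the alternating group $\mathfrak A_4$.
The preimage of the Klein four-group has order eight, and $-1$ is its only involution. It therefore
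acts freely on sign vectors. It preserves $\prod\epsilon_i$, because elements of order three do. So the
claim holds here too.

Now \eqref{eq:integrable} says that $\sum_{i<j}\epsilon_i\epsilon_j\Omega_{ij}=0$ whenever
$\prod\epsilon_i=1$, where $\Omega_{ij}=\Omega_{x_ix_j}$. For $N\geq5$, the characters
$\epsilon_i\epsilon_j$ of this group are distinct, and we are done. For $N=4$ we obtain
$\Omega_{12}=-\Omega_{34}$ and the two analogous relations. Here $g=4$, so $dt_{x_1},\ldots,dt_{x_4}$ are
independent. By \eqref{eq:Omega}, the three-form $\Omega_{12}$ is divisible by all four of them, and
hence it is zero.
\end{proof}

A {\em chord} of our curve is a quadric $q_x-q_y$. Assuming that chords have large rank, we now produce a
short cycle. This is done by fixing $\gamma$ and moving $\varphi$ around critical values of $q(\gamma)$.

\begin{lemma}\label{lem:cycle}
If a general chord has rank at least three, then $G$ contains a short $2$-cycle or a short $3$-cycle.
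\end{lemma}

\begin{proof}
We work on $B$, and a prime denotes the derivative in a local coordinate. The leading coefficient of $q$
at a pole has rank one. So $q(B)$ is not a line, and the quadrics $\{q'_b=0\}$ move with $b$. For general
$\gamma$, the function $q(\gamma)$ therefore has a critical point $b=b(\gamma)$ that moves with $\gamma$.
Differentiating $q'_b(\gamma)=0$ gives $q''_b(\gamma)\,db+2q'_b\gamma=0$. Thus the ramification index at
$b$ is two, unless $q'_b$ has rank one. In the latter case $q'_b=u_b^2$, and differentiating
$u_b(\gamma)=0$ shows that $u'_b(\gamma)\neq0$. The index is then three.

A {\em partner} of $b$ is another point $c=c(\gamma)$ in the same fiber of $q(\gamma)$ which is either a
critical point or a branch point of $\pi$. If $b$ has no partner, then a loop around its critical value is
the desired short cycle. So we assume that every moving critical point has a partner.

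Differentiating $q_b(\gamma)=q_c(\gamma)$ with respect to $\gamma$, we find that $\gamma$ lies in the kernel
of $q_b-q_c$. If the functions $b$ and $c$ were independent, then the kernel of a general chord would have
codimension at most two. Hence $c$ is locally a function of $b$, and the kernel of $q_b-q_c$ is a hyperplane
that contains the level set of $b$. We can write
\begin{equation}\label{eq:partner}
q_b-q_{c(b)}\,=\,u_b^2\qquad{\rm and}\qquad q'_b\,=\,u_b\,\tilde u_b,
\end{equation}
where $u_b,\tilde u_b\in V$, and the direction of $u_b$ varies. The function $c(b)$ is nonconstant, since
otherwise all chords would be differences of two squares. The derivative of $q_{c(b)}$ equals
$u_b(\tilde u_b-2u'_b)$. This form and $q'_b$ cannot both have rank one. So $q'$ has generic rank two, and all
moving critical points are simple. The direction of $\tilde u_b$ also varies, since otherwise $\tilde u_b$ would
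divide all chords. The zeros of both $u(\gamma)$ and $\tilde u(\gamma)$ are therefore moving critical points.
We call them of the first and second kind respectively.

Partners of the two kinds lie respectively in the finite sets
\[
Q(b)=\{c\neq b: q_c\in q_b+\CC u_b^2\}\qquad{\rm and}\qquad
\widetilde Q(b)=\{c\neq b: q_c\in q_b+\CC\tilde u_b^2\}.
\]
Near a general point $b_0\in B$, these sets are disjoint and they vary holomorphically. Pick $\gamma_*\neq0$
with $u_{b_0}(\gamma_*)=\tilde u_{b_0}(\gamma_*)=0$. By Lemma \ref{lem:span}, the function $q(\gamma_*)$ is
nonconstant. Let $\varphi_*$ be its value and $\mu$ its ramification index at $b_0$. Choose small disjoint discs
around the points of $\{b_0\}\cup Q(b_0)\cup\widetilde Q(b_0)$. If $\Delta$ is a small disc around $\varphi_*$ and
$\gamma$ is general and close to $\gamma_*$, then $q(\gamma)^{-1}(\Delta)$ avoids their boundaries. Its part
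$\Delta_0$ near $b_0$ is a connected cover of $\Delta$ with $\mu$ sheets. It contains $\mu-1$ critical points, and
both kinds occur. Their critical values are distinct, because partners lie in the other discs.

A standard system of loops in $\Delta$ around these critical values acts on the sheets of $\Delta_0$ by $\mu-1$
transpositions. These generate a transitive group, so they are the edges of a tree. Two edges of different kinds
share a vertex. Outside $\Delta_0$, the two corresponding loops move disjoint sets of sheets, one near $Q(b_0)$ and
the other near $\widetilde Q(b_0)$. Since $\pi$ is a trivial cover near $b_0$, their commutator is a short $3$-cycle.
\end{proof}

\begin{proposition}\label{prop:square}
There is a constant $q_0\in\Sym^2V$ such that $q_x-q_0$ has rank at most one for all $x\in\Ct\setminus E$.
\end{proposition}

\begin{proof}
Suppose first that a general chord has rank at least three. Consider the variety of tuples $(\gamma,\varphi,x,y)$
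with $q_x(\gamma)=q_y(\gamma)=\varphi$ and $q_x\neq q_y$. Its fiber over $(x,y)$ is the quadric cone $\{q_x=q_y\}$
in $V^*$. All fibers have dimension $g-1$, and the general one is irreducible. So there is only one component of
dimension $g+1$. This means that $G$ is transitive on pairs of points in distinct blocks. Lemmas \ref{lem:separate}
and \ref{lem:cycle} now give $\Omega_{xy}=0$. By \eqref{eq:Omega}, the ratio $v_x(\gamma)/v_y(\gamma)$ is constant on
the cone $\{q_x=q_y\}$. This cone spans $V^*$, so $v_x$ and $v_y$ are parallel for general $x,y$. That is impossible.
Hence all chords have rank at most two.

Fix a general point $y$. We may assume that $q_x-q_y:V^*\to V$ has rank two for general $x$. Its image is a line in
$\PP(V)$. Two such lines meet, since otherwise the difference of the two chords would have rank four. By Lemma
\ref{lem:span} the lines span $\PP(V)$, which is not a plane. They therefore pass through a common point $[u]$.
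Modulo $u$, the form $q_x-q_y$ is nonzero, again by Lemma \ref{lem:span}. Completing the square, we write
$q_x-q_y=\ell_x^2+\kappa_xu^2$. For general $x$ and $x'$, the vectors $\ell_x,\ell_{x'},u$ are independent. Since
$q_x-q_{x'}$ has rank at most two, we conclude that $\kappa_x=\kappa_{x'}$.
\end{proof}

We subtract $q_0$ from $q$, and we adjust $\varphi$ accordingly. Then $q_x=\ell_x^2$, and $\mathcal F$ is given by
the linear equations $\ell_x(\gamma)=\pm\sqrt\varphi$. We shall use two standard facts about curves in projective
space. A general tangent hyperplane to a reduced curve without lines is simply tangent at one point and
transversal elsewhere. Moreover, it avoids any given finite set. Both follow from biduality in characteristic zero;
compare \cite[Chapter III, \S1]{ACGH}.

\begin{lemma}\label{lem:parallel}
For general $x\in\Ct$, the vectors $\ell_x$ and $v_x$ are parallel.
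\end{lemma}

\begin{proof}
Choose a branch of $\ell$ on a small disc in $\Ct$. We first show that
\begin{equation}\label{eq:wedge}
(\ell_x+\ell_y)\wedge v_x\wedge v_y\,=\,0\qquad\text{for all $x,y$ in this disc.}
\end{equation}
It suffices to prove $\Omega_{xy}=0$ on the family of pairs with $\ell_x(\gamma)=-\ell_y(\gamma)=\sqrt\varphi$.
Indeed, \eqref{eq:Omega} then says that $v_x/v_y$ is constant on the hyperplane $\{\ell_x+\ell_y=0\}$, which implies
\eqref{eq:wedge}. We take $(\gamma,\sqrt\varphi)$ as coordinates, so we are studying hyperplane sections of the curve
$\{\pm\ell_x\}$ in $V\subset\PP^g$. There are three cases.

{\em Case 1: $\ell$ is not single-valued on $\Ct$.} It is then defined on a connected double cover $C'$ of $\Ct$, and
$\mathcal F$ is identified with $\{p\in C':\ell_p(\gamma)=\sqrt\varphi\}$. The variety of pairs in distinct blocks is
generically a vector bundle over $C'\times C'$, so it is irreducible. A general tangent hyperplane gives a short
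$2$-cycle. Lemma \ref{lem:separate} applies.

In the other two cases, $\ell$ is single-valued. Then $\mathcal F$ is the union of the two sets
$\mathcal F_\pm=\{x:\ell_x(\gamma)=\pm\sqrt\varphi\}$. Each has $m$ elements, and its sum in $A$ is constant by Abel's
theorem. In particular, $\omega_{\mathcal F_+}=\omega_{\mathcal F_-}=0$. As in Case 1, monodromy is transitive on pairs
in $\mathcal F_+$ that lie in distinct blocks, and likewise for $\mathcal F_-$.

{\em Case 2: $C$ is symmetric and $\ell_{-x}=-\ell_x$.} Here $\ell$ is birational onto its image, and
$\mathcal F_-=-\mathcal F_+$. Monodromy induces the full symmetric group on $\mathcal F_+$. Put $S=R\cap\mathcal F_+$.
Then $\omega_R=2\omega_S$. Up to constants, $\beta(z)$ equals twice the sum of the points in $S$, and also minus twice
the sum of the points in $\mathcal F_+\setminus S$. So both sets have at least $g$ elements. Lemma \ref{lem:linear} shows
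that $\Omega_{xy}=0$ on $\mathcal F_+$, and hence on all of $\mathcal F$.

{\em Case 3: $\ell$ is a function on $B$.} The curves $\ell(B)$ and $-\ell(B)$ are distinct because $q=\ell^2$ is
birational on $B$. By Lemma \ref{lem:span} they are nondegenerate in $\PP^g$. So each of $\mathcal F_\pm$ has at least
$g$ blocks. Using tangent hyperplanes and transitivity, we see that any two points of $\mathcal F_+$ in distinct blocks
are exchanged by a short $2$-cycle. These cycles generate a group $G_+$ that fixes $\mathcal F_-$ pointwise. Define $G_-$
similarly. For $\tau_\pm\in G_\pm$, we apply \eqref{eq:integrable} to $R$, $\tau_+R$, $\tau_-R$ and $\tau_+\tau_-R$. The
alternating sum gives
\[
\Omega\bigl(\omega_{\tau_+R}-\omega_R\,,\,\omega_{\tau_-R}-\omega_R\bigr)\,=\,0 .
\]
It is enough to check that the differences $\omega_{\tau_+R}-\omega_R$ span all $\omega_x$ with $x\in\mathcal F_+$. The
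argument for $\mathcal F_-$ is the same. Suppose that $\pi$ is an isomorphism. The set $R\cap\mathcal F_+$ is neither empty
nor all of $\mathcal F_+$, since otherwise $R=\mathcal F_\mp$ and $\beta(z)$ would be constant. So the span contains all
$\omega_x-\omega_{x'}$, and we conclude using $\omega_{\mathcal F_+}=0$. In the symmetric case, $G_+$ can change the signs in
any two blocks. So the span contains $\omega_x+\omega_{x'}$ for all distinct $x,x'\in R\cap\mathcal F_+$. This suffices
because there are at least three blocks.

We have proved \eqref{eq:wedge}. Let $\Lambda_x\subset\PP^g$ be the closure of the line $\ell_x+\CC v_x$. Then
\eqref{eq:wedge} says that $\Lambda_x$ meets $-\Lambda_y$. If two of the lines $\Lambda_x$ were skew, then all $-\Lambda_y$
would lie in their span $\PP^3$. This is impossible because the directions $v_y$ span $V$ and $g\geq4$. So the $\Lambda_x$
meet pairwise. They are neither coplanar nor parallel, and hence they pass through a common point $\ell_*\in V$. Now
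\eqref{eq:wedge} becomes $\ell_*\wedge v_x\wedge v_y=0$, and this forces $\ell_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quartic}]
The first assertion is Proposition \ref{prop:square}. By Lemma \ref{lem:parallel}, we can write $v=\ell\,\zeta$ locally
on $\Ct$, with a scalar one-form $\zeta$. For $x\in\mathcal F$ we have $\ell_x(\gamma)=\pm\sqrt\varphi$. Hence
$\omega_x/\sqrt\varphi=\pm\zeta(x)$ is pulled back from a curve, so it is closed. Therefore the form \eqref{eq:df} is
closed, which means that $d(\varphi/s_1^4)\wedge df=0$ on $A$. The members of the pencil $|L|$ are integral, by
Proposition \ref{prop:pencil}. So $\varphi/s_1^4$ is a rational function of $f$. Since $\varphi$ is holomorphic, this
function is a polynomial of degree at most four. It is nonzero because $(\gamma:\varphi)$ is dominant.
\end{proof}

\section{From Quartics to Curves}\label{sec5}

Our final task is to turn identity \eqref{eq:quartic} into a curve. We rely on three known results. Let $(J,\Theta)$ be
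an indecomposable principally polarized abelian variety, and let $\mathcal K$ be the vector of its second order theta
functions. Grushevsky \cite[Theorem 1]{Gru} deduced from Krichever's trisecant theorem that $J$ is a Jacobian if
\begin{equation}\label{eq:kummer}
\mathcal K(x)\,=\,c\,\mathcal K(0)+\partial_U\partial_{U'}\mathcal K(0)
\end{equation}
holds for some nonzero point $x\in J$, vectors $U,U'$ and a scalar $c$. Such a point lies in the base locus of
$\Gamma_{00}$. For the Jacobian of a curve $X$ of genus at least four, Welters \cite{Wel} proved that this base locus is
the surface $X-X$, together with at most two further points. Finally, Fay's identity \cite[Proposition 1]{Gru} says that
\eqref{eq:kummer} holds for $x=p-p'$, with $U$ and $U'$ tangent to $X$ at $p$ and $p'$.

\begin{lemma}\label{lem:jacobian}
Let $\vartheta$ be a theta function with divisor $\Theta$, and let $x\in J$ be nonzero. Suppose that
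$\vartheta(z+x)\vartheta(z-x)=\partial_U\vartheta(z)\,\partial_{U'}\vartheta(z)$ for all $z\in\Theta$. Then
\eqref{eq:kummer} holds after rescaling $U$. In particular, $J$ is a Jacobian.
\end{lemma}

\begin{proof}
After translating $\Theta$, our function differs from Riemann's theta function $\theta$ by the exponential of a
quadratic polynomial. Replacing $\vartheta$ by $\theta$ only rescales $U$. The expression
\[
\theta(z+x)\theta(z-x)+\theta\,\partial_U\partial_{U'}\theta-\partial_U\theta\,\partial_{U'}\theta
\]
is a section of $\OO(2\Theta)$ that vanishes on $\Theta$. It hence equals $c\,\theta^2$. The addition formula
$\theta(z+x)\theta(z-x)=\mathcal K(z)\cdot\mathcal K(x)$ converts this into \eqref{eq:kummer}.
\end{proof}

The gluing of complementary abelian varieties in the next proof is a standard construction; see for instance \cite{Deb88}.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
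By Proposition \ref{prop:pencil}, we have $h^0(L)=2$. Let $g\geq4$. The group $K(L)\simeq(\ZZ/2)^2$ of translations
that preserve $L$ acts on the pencil $|L|$. We choose the basis ${\bf s}=(s_0,s_1)^T$ such that two generators $\eta$ satisfy
\[
{\bf s}(z+\eta)\,=\,\exp(\lambda(z))\,H\,{\bf s}(z),\qquad
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad{\rm or}\quad H=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
where $\lambda$ is affine-linear; see \cite[Chapter 6]{BL}. Under such a translation, both $s_z(x)s_z(-x)$ and
$\ell_x(\gamma(z))^2$ are multiplied by $\exp(4\lambda(z))$. So \eqref{eq:quartic} shows that $P$ is invariant under the two
matrices. This means that
\[
P\,=\,c_0\,(s_0^4+s_1^4)\,+\,c_1\,s_0^2s_1^2 .
\]

{\em Suppose first that $P$ has four distinct roots.} These are permuted simply transitively by $K(L)$. Let $Y_0$ be the
elliptic curve that is the double cover of $\PP^1$ branched at the roots. The covering map is given by two theta functions
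$r_0,r_1$ of order two. We scale the coordinate $z_0$ on $Y_0$ so that $(r_0r_1'-r_1r_0')^2=P(r_0,r_1)$. Consider the theta
function
\[
\vartheta(z,z_0)\,=\,r_1(z_0)s_0(z)-r_0(z_0)s_1(z)\qquad\text{on $A\times Y_0$.}
\]
Its divisor is integral, since all its fibers over $Y_0$ are. The groups $K(L)$ and $Y_0[2]$ induce the same four
automorphisms of $\PP^1$, namely the identity and those that permute the roots by double transpositions. This identifies
the two groups, and the graph of the identification preserves the divisor of $\vartheta$. Let $J$ be the quotient of
$A\times Y_0$ by that graph. Our divisor descends to an integral divisor $\Theta$ with $h^0(\Theta)=2\cdot2/4=1$. The map
$A\to J$ is injective, and $\Theta$ restricts to the polarization $L$.

At a general zero of $\vartheta$ we have $s_i(z)=\kappa\,r_i(z_0)$ with $\kappa\neq0$. This implies
\[
s_z(\pm x)=\kappa\,\vartheta(z\pm x,z_0),\qquad \gamma(z)=\kappa\,d_z\vartheta,\qquad
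P(s_0,s_1)=\kappa^2(\partial_{z_0}\vartheta)^2 .
\]
Substituting into \eqref{eq:quartic}, we obtain the following identity on $\Theta$:
\[
\vartheta(z+x,z_0)\,\vartheta(z-x,z_0)\,=\,e(x)\,
(\partial_{z_0}\vartheta+\partial_{\ell_x}\vartheta)\,(\partial_{z_0}\vartheta-\partial_{\ell_x}\vartheta).
\]
By Lemma \ref{lem:jacobian}, $J$ is the Jacobian of a curve $X$ of genus $g+1$. The class of $X$ is $\Theta^g/g!$, so the
map from $X$ to the elliptic curve $Y=J/A$ has degree $L^g/g!=2$. The kernel of its norm map is $A$. Thus $(A,L)$ is as in
(b). By Welters' theorem, a general point of $C$ has the form $p-p'$. Since it lies in $A$, the points $p$ and $p'$ have the
same image in $Y$. Hence $C$ is the curve \eqref{eq:curveb}.

{\em Suppose now that $P$ has a multiple root.} Then $P$ is proportional to the square of $s_0s_1$ or of $s_0^2\pm s_1^2$.
In each case, $P$ has a linear factor $\vartheta\in H^0(L)$ whose divisor is invariant under a nonzero element of $K(L)$. Let
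$\rho:A\to J$ be the quotient by that element. The divisor descends to an integral principal polarization $\Theta$ on $J$.
Restricting \eqref{eq:quartic} to $\{\vartheta=0\}$ gives
\begin{equation}\label{eq:rankone}
\vartheta(z+x)\,\vartheta(z-x)\,=\,-e(x)\,(\partial_{\ell_x}\vartheta)^2 .
\end{equation}
By Lemma \ref{lem:jacobian}, $J$ is the Jacobian of a curve $X$ of genus $g$. By Welters' theorem, $\rho(x)=p-p'$ for general
$x\in C$. We compare \eqref{eq:rankone} with Fay's identity. Since the Gauss map of $\Theta$ is dominant, the tangent vectors
to $X$ at $p$ and $p'$ are both parallel to $\ell_x$. So the canonical map identifies $p$ and $p'$. Hence $X$ is hyperelliptic,
and $\rho(C)$ consists of the points $2(p-w)$, where $w$ is any Weierstrass point.

As in Proposition \ref{prop:examples}, we factor multiplication by $2$ as $\rho\circ j$. The surjection
$j:J[2]\to\ker\rho\simeq\ZZ/2$ is the Weil pairing with the point $\eta\in J[2]$ that defines $\rho$. Differences of
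Weierstrass points generate $J[2]$. So the relation $j(w-w')=0$ splits the Weierstrass points into two nonempty classes.
The preimage $\rho^{-1}(\rho(C))$ is the union of the curves $j(X-w)$, and $C$ is one of them. Under $p\mapsto j(p-w)$, the
bundle $L$ pulls back to a bundle of degree $4g$. The origin pulls back to the reduced divisor given by the class of $w$. Since
$L\cdot C=2m$, this class has $2g$ elements. If $\{w_1,w_2\}$ is the other class then $\eta=w_1-w_2$. Thus $(A,L)$ is as in (c),
and $C$ is the curve \eqref{eq:curvec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is in Proposition \ref{prop:curve}. If $A$ contains one of the listed subvarieties, then equality holds by
Proposition \ref{prop:examples}. Conversely, if $\varepsilon(A,L)=2$, then Proposition \ref{prop:curve} furnishes a curve $C$
with $L\cdot C=2\,{\rm mult}_0\,C$. The polarization is not principal on the abelian subvariety generated by $C$. By Theorem
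\ref{thm:curve}, that subvariety is as in (a), (b) or (c).
\end{proof}

\begin{remark}\label{rmk:principal}
Let $(A,\Theta)$ be an indecomposable principally polarized abelian variety. Its proper abelian subvarieties have no principal
factor. Theorem \ref{thm:curve} therefore applies to every curve with $\Theta\cdot C=2\,{\rm mult}_0\,C$ that does not generate
$A$. We have not classified the generating curves with this property. For $g\geq4$ there are natural candidates. Each variety in
(b) has three principally polarized quotients by subgroups of order two in $K(L)$, and the image of \eqref{eq:curveb} shows that
these quotients satisfy $\varepsilon\leq2$. We do not know whether, in large dimension, such quotients and their limits account
for all simple principally polarized abelian varieties with Seshadri constant two.
\end{remark}

\end{document}
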